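# EXACT GAIN CONDITION FOR VARIATIONAL ESTIMATION OF RIGID BODY MOTION FROM TIME-VARYING MEASUREMENTS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The stability theory of the variational attitude estimator of Izadi and Sanyal rests on a constant, full-rank set of weighted reference directions. This work determines exactly which gains preserve stability when the directions move, switch or drop out. Let $m$ be the inertia gain, $D$ the dissipation matrix, and $\kappa$ a bound on the total weight of the measurements. The estimator converges almost globally, for every motion and every persistently exciting set of directions, if and only if
$$D=dI\quad\text{and}\quad d^2\ge m\kappa .$$
Under this condition convergence is exponential, even with a single intermittently measured vector. For all other gains there is a uniformly rotating reference vector for which almost no solution converges. The excitation needed for convergence is also characterized, an error bound of optimal order in the admissible noise is proved, and an extension to pose estimation is given.

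## 1 INTRODUCTION

A vehicle that navigates by vector measurements rarely sees the same references for long. Beacons leave the field of view, the geomagnetic field turns along an orbit, and at times only one direction, or none, is available. An estimator with fixed gains has to remain stable under these changes.

The variational estimator was introduced for attitude in [2], extended to pose in [3], and developed in the dissertation [1]. Its attitude error $Q$ moves like a damped mechanical system whose potential is Wahba's cost $\langle I-Q,K\rangle$, where $K$ collects the reference directions and their weights. Theorems 4.1 and 8.2 of [1] state asymptotic stability, with an open dense domain of attraction, when $K$ has three distinct positive eigenvalues. Their proofs differentiate the total energy with $K$ held constant. So do the later analyses of gyro bias [4] and multi-rate sampling [5]. A varying $K$ feeds energy into the system, and this argument then fails. Robustness to bounded noise is left in [1] as future work.

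Time-varying references are well understood for first-order observers. Trumpf, Mahony, Hamel and Lageman [7] proved that the complementary filter of [6] is almost globally stable under persistent excitation. Their theorem is the closest precedent for this work, and corresponds to the limit $m=0$. The error of that filter obeys a linear equation in Rodrigues coordinates [8], a simplification that is lost when $m>0$. Melis, Berkane, Mahony and Hamel [9] recently extended the first-order theory to scalar measurements. Observers that store past measurements need less excitation [10], and hybrid observers achieve global convergence when enough references are always visible [11]. Second-order schemes with varying data have been studied in Euclidean space as high-order tuners [12, 13]. These results do not cover the variational estimator with varying $K$.

The main result here, Theorem 4.1, gives the exact set of gains for that problem, including its boundary. Nothing is assumed about the rank, eigenvalue gaps, continuity or rate of change of $K$, or about the size of the angular velocity. The gain restriction is the unavoidable price of letting $K$ vary; for constant $K$, the energy argument of [1] needs no such restriction. The proof replaces the energy by a quantity built from a low-pass filtered copy of Wahba's cost.

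Section 2 writes the error dynamics on the unit sphere. Section 3 proves almost global exponential stability and gives an explicit region of attraction. Section 4 shows that the conditions on the gains and on the excitation are necessary. Section 5 treats noise and pose estimation, and Section 6 lists what remains open.

## 2 MEASUREMENT MODEL AND ERROR DYNAMICS

### 2.1 Measurement Model

The attitude $R\in\mathrm{SO}(3)$ satisfies $\dot R=R\Omega^\times$, with $\Omega$ locally integrable. Here $a^\times b=a\times b$, vex is the inverse of $(\cdot)^\times$, and $\langle X,Y\rangle=\operatorname{trace}(X^{\mathsf T}Y)$.

The columns of $E(t)$ are the known inertial vectors observed at time $t$. Their number may vary and may be zero. Their body-frame measurements form the matrix $U^m$, which equals $R^{\mathsf T}E$ without noise. For a symmetric weight matrix $W(t)\succeq0$, put
$$K=EWE^{\mathsf T},\qquad H=\operatorname{trace}(K)I-K\succeq0 .$$
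Fix $\kappa>0$. Call $K$ *admissible* if it is measurable and $H(t)\preceq\kappa I$. This holds whenever the total weight $\operatorname{trace}K$ is at most $\kappa$. Call $K$ *persistently exciting* if, for some $T,\mu>0$,
$$\int_t^{t+T}H(\tau)\,d\tau\succeq\mu I\qquad\text{for all }t\ge0. \tag{1}$$

Noise enters through measurable functions $w$ and $N$:
$$\Omega^m=\Omega+w,\qquad L:=EW(U^m)^{\mathsf T}=KR+N,\qquad \epsilon:=\operatorname{ess\,sup}\,(|w|+\|N\|).$$

### 2.2 Variational Filtering Scheme

Let $m>0$ and let $D$ be symmetric positive definite. The estimator of [1, Proposition 4.1] is
$$\dot{\hat R}=\hat R\hat\Omega^\times,\qquad \hat\Omega=\Omega^m-\omega,\qquad m\dot\omega=-m\hat\Omega\times\omega+\operatorname{vex}(L^{\mathsf T}\hat R-\hat R^{\mathsf T}L)-D\omega. \tag{2}$$
The shaping function of [1] is taken to be $\Phi(x)=x$, as in the simulations and experiments there.

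Put $Q=R\hat R^{\mathsf T}$ and $\psi=\hat R\omega$, and let $\theta\in[0,\pi]$ be the principal angle of $Q$. Differentiation gives
$$\dot Q=Q(\psi-\hat Rw)^\times,\qquad m\dot\psi=-S_K(Q)-\hat RD\hat R^{\mathsf T}\psi+\operatorname{vex}(\hat RN^{\mathsf T}-N\hat R^{\mathsf T}), \tag{3}$$
where $S_K(Q)=\operatorname{vex}(KQ-Q^{\mathsf T}K)$ and $\hat R=Q^{\mathsf T}R$. Solutions exist for all time, and the flow maps are diffeomorphisms of $\mathrm{SO}(3)\times\mathbb R^3$.

### 2.3 Error Dynamics on the Unit Sphere

Quaternions are used only for analysis. Lift $Q(t)$ continuously to a unit quaternion $q=(y,x)\in\mathbb R\times\mathbb R^3$, so that $|y|=\cos(\theta/2)$ and $|x|=\sin(\theta/2)$. Write $\circ$ for the quaternion product and $P=I-qq^{\mathsf T}$.

**Lemma 2.1.** *Let $D=dI$, and measure time in units of $m/d$. Define*
$$v=(v_0,\bar v)=\frac m{2d}\,q\circ\psi,\qquad B=\frac m{d^2}H,\qquad A=\operatorname{diag}(0,B),\qquad \rho=q^{\mathsf T}Aq,\qquad\lambda=\rho-|v|^2 .$$
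*Then $v\perp q$, and*
$$\dot q=v+p_1,\qquad \dot v=-v-Aq+\lambda q+p_2, \tag{4}$$
*where $|p_1|\le C\epsilon$ and $|p_2|\le C\epsilon(1+|v|)$, with $C$ depending only on $m$ and $d$. If $K$ is admissible and $d^2\ge m\kappa$, then $0\preceq A\preceq I$.*

*Proof:* Rodrigues' formula gives $\langle I-Q,K\rangle=2x^{\mathsf T}Hx$. A variation $Q\Sigma^\times$ of $Q$ corresponds to the variation $\frac12q\circ\Sigma$ of $q$. It changes the left side by $S_K(Q)\cdot\Sigma$ and the right side by $2(0,Hx)\cdot(q\circ\Sigma)$. The map $\Sigma\mapsto q\circ\Sigma$ is an isometry onto $q^\perp$, so
$$q\circ S_K(Q)=2P(0,Hx). \tag{5}$$
Now differentiate $q$ and $v$ using (3), (5) and $\psi\circ\psi=-|\psi|^2$. The terms containing $w$ and $N$ make up $p_1$ and $p_2$. The last claim is immediate. □

## 3 STABILITY OF THE ESTIMATOR

Throughout this section $D=dI$, $d^2\ge m\kappa$, and $K$ is admissible. Proofs use the time scale of Lemma 2.1. In that scale (1) is a condition of the same form on $B$, whose constants are again called $T$ and $\mu$.

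### 3.1 Linearized Error Dynamics

The Lyapunov function in the next lemma is the one used for high-order tuners [12, 13]. The proof is included because the boundary case $\|B\|=1$ is needed.

**Lemma 3.1.** *Let $B(t)$ be measurable and symmetric, with $0\preceq B\preceq I$. Then $V=|x+\dot x|^2+|\dot x|^2$ is nonincreasing along solutions of $\ddot x+\dot x+Bx=0$. If $B$ satisfies (1), this equation is uniformly exponentially stable, with constants depending only on $T$ and $\mu$.*

*Proof:* Put $z=x+\dot x$ and $f=Bz+(I-B)\dot x$. Then $\ddot x=-f$, $\dot z=\dot x-f$, and
$$\tfrac12\dot V=-z^{\mathsf T}Bz-\dot x^{\mathsf T}(I-B)\dot x\le0 .$$

Consider an interval of length $T$, say $[0,T]$. Normalize $V(0)=1$ and write $V(T)=1-2\sigma^2$ with $\sigma\ge0$. Both $Bz$ and $(I-B)\dot x$ have $L^2$ norm at most $\sigma$. Hence
$$\dot x=\dot x(0)+O(\sigma),\qquad z=z(0)+t\dot x(0)+O(\sigma).$$
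Also $z\cdot\dot x=Bz\cdot\dot x+z\cdot(I-B)\dot x$ has $L^2$ norm $O(\sigma)$. So does the affine function $z(0)\cdot\dot x(0)+t|\dot x(0)|^2$, and therefore $|\dot x(0)|^2=O(\sigma)$. It follows that $z=z(0)+O(\sqrt\sigma)$, and (1) gives $\mu|z(0)|^2=O(\sigma)$.

Thus $1=V(0)=O(\sigma)$, which bounds $\sigma$ below by a positive constant. So $V$ loses a fixed fraction of its value on every such interval. □

### 3.2 A Substitute for the Energy

The quantity $\rho$ is Wahba's cost, rescaled. Given a solution of (4) and a number $k(t_0)\in[0,1]$, define
$$\dot k=\rho-k,\qquad \delta=k(1-k)-|v|^2 .$$
Since $0\le\rho\le1$, the function $k$ stays in $[0,1]$. It is not part of the estimator.

**Lemma 3.2.** *(a) Along solutions of (4),*
$$\dot\delta=-\delta+q^{\mathsf T}(A-A^2)q+|v+Aq-kq|^2-2v^{\mathsf T}p_2. \tag{6}$$

*(b) Without noise, $y$ solves the scalar linear equation*
$$\ddot u+\dot u=\lambda(t)u. \tag{7}$$
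*For every solution $u$ of (7), the function $F_u=(1-2k)u^2+2u\dot u$ satisfies*
$$\dot F_u=2(\dot u-ku)^2+2\delta u^2. \tag{8}$$
*Where $u\ne0$, put $s=\dot u/u-k$. Then $F_u=(1+2s)u^2$, and*
$$\dot s=\delta-s(1+s)-k(1+2s), \tag{9}$$
$$\frac{d}{dt}\log F_u=\frac{2(s^2+\delta)}{1+2s}\qquad(s>-\tfrac12). \tag{10}$$

*(c) With noise, put $s=v_0/y-k$ and $F=(1+2s)y^2$. While $|s|\le\frac9{20}$ and $|v|\le1$, equations (9) and (10) hold with errors $O(\epsilon/|y|)$.*

*(d) Suppose $\delta\ge-\frac1{50}$ and $\frac25\le\beta\le\frac9{20}$. The right side of (9) is at least $\frac1{50}$ at $s=-\beta$, and at most $-\frac1{50}$ at $s=\beta$.*

*Proof:* Since $q\cdot v=0$, both sides of (6) expand to
$$\rho-k+2k^2-2k\rho+2|v|^2+2v^{\mathsf T}Aq-2v^{\mathsf T}p_2 .$$

The first row of $A$ vanishes, which gives (7). The definitions of $k$ and $\delta$ give
$$\lambda=\dot k+k^2+\delta .$$
Substituting this into
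$$\dot F_u=2(\lambda-\dot k)u^2-4ku\dot u+2\dot u^2,\qquad \dot s=\lambda-(s+k)-(s+k)^2-\dot k$$
yields (8) and (9). Dividing (8) by $F_u$ yields (10).

For (c), repeat the calculation with $\dot y=v_0+O(\epsilon)$ and $\dot v_0=-v_0+\lambda y+O(\epsilon)$.

For (d), use $0\le k\le1$ and $\delta\le\frac14$, together with $\beta(1-\beta)-(1-2\beta)\ge\frac1{25}$ and $\beta(1+\beta)\ge\frac{14}{25}$. □

The gain condition enters through $A-A^2\succeq0$ in (6). Without noise it gives
$$\delta(t)\ge\delta(t_0)e^{-(t-t_0)},\qquad |v|^2\le\tfrac14-\delta. \tag{11}$$
In particular, if $\delta(t_0)\ge0$, then $F_u$ is nondecreasing, however $K$ varies. Below, $\delta^+$ and $\delta^-$ denote the positive and negative parts of $\delta$.

### 3.3 Convergence in the Presence of Small Noise

**Proposition 3.1.** *Assume (1). There are positive constants $\eta,\alpha,\gamma,C$, depending only on $m,d,T,\mu$, with the following property. Suppose that at time $t_0$*
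$$y\neq0,\qquad \delta\ge-\eta,\qquad |s|\le\tfrac9{20},\qquad \epsilon\le\eta^2|y| .$$
*Then, for $t\ge t_0$,*
$$|x(t)|+|v(t)|\le C\,\frac{|x(t_0)|+|v(t_0)|}{|y(t_0)|^{\alpha}}\,e^{-\gamma(t-t_0)}+C\epsilon. \tag{12}$$

*Proof:* *Step 1: small errors.* For small $|x|$ we have $|v_0|=|x\cdot\bar v|/|y|\le|\bar v|$, and (4) reads
$$\dot x=\bar v+O(\epsilon),\qquad\dot{\bar v}=-\bar v-Bx+\lambda x+O(\epsilon),\qquad|\lambda|\le|x|^2+|v|^2 .$$
Lemma 3.1, variation of constants and Gronwall's inequality give a radius $r_0>0$ with the following property. If $\epsilon$ is small and $|x|+|v|\le r_0$ at time $t_1$, then
$$|x(t)|+|v(t)|\le C\big(|x(t_1)|+|v(t_1)|\big)e^{-\gamma(t-t_1)}+C\epsilon\qquad(t\ge t_1). \tag{13}$$

*Step 2: invariance.* While $|v|\le1$, equation (6) gives $\dot\delta\ge-\delta-C\epsilon$. For small $\eta$, the bounds $\delta\ge-\eta$ and $|v|^2\le\frac14+\eta$ therefore persist.

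Let $t^*\le\infty$ be the first time at which $|x|+|v|\le r_0$ or $|y|=|y(t_0)|/7$. Before $t^*$, the errors in Lemma 3.2(c) are $O(\eta^2)$, hence at most $\eta$. By Lemma 3.2(d), the bound $|s|\le\frac9{20}$ persists. Thus $\frac1{10}\le1+2s<2$, and
$$\frac d{dt}\log F\ge s^2+\delta^+-21\eta. \tag{14}$$

*Step 3: progress on each interval.* Let $[t,t+T]\subset[t_0,t^*]$, and let $J$ be the integral of $s^2+\delta^+$ over this interval. We claim that $|x(t)|+|v(t)|\to0$ as $J+\eta\to0$, uniformly over all such solutions and intervals. All suprema and integrals below are over $[t,t+T]$.

The derivatives of $s$ and $k$ are uniformly bounded. Hence $\sup|s|\to0$. Integrating (9), with its error term, gives $\int k\to0$, and so $\sup k\to0$. Consequently
$$\int\rho=\int(k+\dot k)\to0,\qquad \sup|v|^2\le\sup k+\eta\to0 .$$
Finally, (1) gives
$$\mu|x(t)|^2\le2\int\rho+2T\sup_\tau|x(\tau)-x(t)|^2\to0 .$$

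This proves the claim. Since $|x(t)|+|v(t)|>r_0$, there is a constant $J_0>0$ such that $J\ge J_0$ whenever $\eta\le J_0$.

*Step 4: conclusion.* Decrease $\eta$ so that $\eta\le J_0$ and $21\eta T\le\min(J_0/2,\log2)$. By (14), $\log F$ gains at least $J_0/2$ on each interval of length $T$ before $t^*$. It loses at most $\log2$ on a shorter interval. Hence
$$y^2\ge F/2\ge F(t_0)/4\ge y(t_0)^2/40,$$
and $|y|$ does not reach $|y(t_0)|/7$. Since $F\le2$, it also follows that
$$t^*-t_0\le C\big(1+\log(1/|y(t_0)|)\big).$$
If $t^*=t_0$, then (13) implies (12). Otherwise $|x(t_0)|+|v(t_0)|>r_0$. In that case use $|x|+|v|\le2$ before $t^*$, and (13) afterwards. □

### 3.4 The Exceptional Set

In this subsection there is no noise, and (1) is not assumed. By (11) with $k(t_0)=\frac12$, the region $|v|^2\le\frac14+\frac1{50}$ is forward invariant, and every solution enters it. The next proof uses the classical principal solution of a nonoscillatory equation [14, Chapter XI].

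**Lemma 3.3.** *Suppose $|v(0)|^2\le\frac14+\frac1{50}$, and take $k(0)=\frac12$. One of the following holds.*

*(i) $\liminf|y|>0$, and $|\dot y/y-k|\le\frac9{20}$ for all large $t$.*

*(ii) $|y(t)|+|\dot y(t)|\le C|y(0)|e^{-t}$ for all $t\ge0$, where $C$ is an absolute constant.*

*Proof:* By (11), $\delta\ge-e^{-t}/50$. Let $u_+$ solve (7) with $u_+(0)=1$ and $\dot u_+(0)=\frac12$. The function $s$ associated with $u_+$ starts at zero, so $|s|\le\frac25$ by Lemma 3.2(d). Thus $u_+$ stays positive and $|\dot u_+|\le\frac75u_+$.

By (10), $\frac d{dt}\log F_{u_+}\ge-10\delta^-$. Also $\frac15\le F_{u_+}/u_+^2\le\frac95$. Together these give
$$u_+(t)\ge u_+(t')/4\qquad(t\ge t'\ge0).$$

A second solution of (7) is
$$u_-(t)=u_+(t)\int_t^\infty e^{-\tau}u_+(\tau)^{-2}\,d\tau .$$
The preceding bounds give $u_-(t)\le16e^{-t}/u_+(t)\le64e^{-t}$ and $u_-(0)\ge\frac5{19}$. Since $\dot u_-=(\dot u_+/u_+)u_--e^{-t}/u_+$, they also give $|\dot u_-|\le Ce^{-t}$.

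Write $y=c_+u_++c_-u_-$. If $c_+=0$, then (ii) holds. Otherwise $y/u_+\to c_+$ and $\dot y/y-\dot u_+/u_+\to0$, which gives (i). □

**Lemma 3.4.** *The initial states for which $y(t)\to0$ form a set of measure zero.*

*Proof:* Consider two solutions with the same $q(0)$. Suppose their initial velocities lie in the ball $|v|^2\le\frac14+\frac1{50}$ and differ by $\Delta$. Join these velocities by a segment, and let $\xi$ be the variation field of the resulting family of solutions.

Equation (4) is damped motion on the unit sphere in the potential $\frac12q^{\mathsf T}Aq$, whose Hessian is $PAP-\rho I$. In a parallel orthonormal frame along a solution, $\xi$ therefore satisfies
$$\ddot\xi+\dot\xi+G\xi=0,\qquad G=(PAP-\rho I)+(|v|^2I-vv^{\mathsf T})\ \text{ on }q^\perp .$$
The second bracket is the curvature term. Note that $-I\preceq G\preceq2I$.

The substitution $\xi=e^{2t/3}\zeta$ gives
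$$\ddot\zeta+\tfrac73\dot\zeta+(G+\tfrac{10}9I)\zeta=0,\qquad 0\preceq G+\tfrac{10}9I\preceq(\tfrac73)^2I .$$
After rescaling time, Lemma 3.1 shows that $|\xi|+|\dot\xi|\le Ce^{2t/3}|\Delta|$. The variation of $\lambda$ is $2q^{\mathsf T}A\xi-2v\cdot\dot\xi$. Integrating along the segment gives
$$|\lambda_1(t)-\lambda_2(t)|\le Ce^{2t/3}|\Delta|, \tag{15}$$
where the subscripts label the two solutions.

Now suppose that both $y_1$ and $y_2$ tend to zero, so that Lemma 3.3(ii) applies to each. From (7),
$$\frac d{dt}\big[e^t(\dot y_1y_2-y_1\dot y_2)\big]=e^t(\lambda_1-\lambda_2)y_1y_2 .$$
The bracket tends to zero. By (15), the right side is bounded by $Cy(0)^2|\Delta|e^{-t/3}$. Integration yields
$$|\dot y_1(0)-\dot y_2(0)|\le C_1|y(0)|\,|\Delta|, \tag{16}$$
with an absolute constant $C_1$. If $y(0)=0$, this holds because both derivatives vanish, by Lemma 3.3(ii).

If $\Delta$ is parallel to $P(1,0,0,0)^{\mathsf T}$, the left side of (16) equals $\sqrt{1-y(0)^2}\,|\Delta|$. Choose $y_*>0$ with $C_1y_*<\sqrt{1-y_*^2}$. For $|y(0)|\le y_*$, it follows that $\Delta=0$.

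Let $\mathcal X_n$ be the Borel set of states at time $n$ such that $|y|\le y_*$, $|v|^2\le\frac14+\frac1{50}$, and $y(t)\to0$. The argument above applies with any initial time. It shows that, in each tangent space, $\mathcal X_n$ meets every line of one fixed direction at most once. By Fubini's theorem, $\mathcal X_n$ has measure zero.

Every solution with $y\to0$ belongs to $\mathcal X_n$ at some integer time $n$. Since the flow maps are diffeomorphisms, the result follows. □

### 3.5 Almost Global Exponential Stability

**Theorem 3.1.** *Let $D=dI$ with $d^2\ge m\kappa$, let $K$ be admissible and persistently exciting, and let there be no noise. For every motion of the body, the following hold.*

*(a) The error state $(Q,\omega)=(I,0)$ is uniformly locally exponentially stable. Its domain of attraction is open, dense and of full measure.*

*(b) Every solution in this domain satisfies $\theta(t)+|\omega(t)|=O(e^{-\gamma t})$, where $\gamma>0$ depends only on $m,d,T,\mu$.*

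*(c) The domain contains every initial state with*
$$m|\omega(0)|<d\cos\big(\theta(0)/2\big).$$
*If $\omega(0)=0$, then $\theta(t)\le\theta(0)$ for all $t\ge0$.*

*Proof:* Local exponential stability is (13). It also implies that the domain of attraction is open.

Consider a solution for which $y$ does not tend to zero. By (11) and Lemma 3.3(i), it eventually meets the hypotheses of Proposition 3.1. It therefore converges at the stated rate. By Lemma 3.4, the remaining initial states have measure zero. This proves (a) and (b).

For (c), put $\sigma=2|v(0)|=m|\omega(0)|/d$, and choose the lift with $y(0)>\sigma$. Take
$$k(0)=\tfrac12\big(1-\sqrt{1-\sigma^2}\big), \tag{17}$$
so that $\delta(0)=0$. Since $|\dot y|\le|v|\sqrt{1-y^2}$,
$$F_y(0)\ge y(0)\Big(y(0)\sqrt{1-\sigma^2}-\sigma\sqrt{1-y(0)^2}\Big)>0 .$$
By (8) and (11), $F_y$ is nondecreasing. Hence $y$ cannot tend to zero.

If $\omega(0)=0$, then $F_y(0)=y(0)^2$, and
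$$\frac d{dt}y^2=F_y-(1-2k)y^2\ge y(0)^2-y^2 .$$
Thus $y^2\ge y(0)^2$ for all $t\geq 0$. □

## 4 NECESSITY OF THE CONDITIONS

There is no noise in this section.

### 4.1 The Condition on the Gains

The counterexample is a body that turns with its single reference vector, like a nadir-pointing satellite in a circular orbit. The mechanism is related to the classical instabilities of damped rotating systems [15].

**Proposition 4.1.** *Suppose that $D$ is not a multiple of $I$, or that $D=dI$ with $d^2<m\kappa$. There are a uniform rotation $R(t)$ and a uniformly rotating unit vector $e(t)$ such that $K=\kappa ee^{\mathsf T}$ is admissible and persistently exciting, but $(I,0)$ is unstable. The initial states that converge to $(I,0)$ form a set of measure zero.*

*Proof:* Choose $R_0\in\mathrm{SO}(3)$ such that $R_0DR_0^{\mathsf T}=\operatorname{diag}(D',d_3)$, where $D'=(d_{ij})$ is $2\times2$. If $D$ is not a multiple of $I$, arrange that $d_{12}\ne0$. This can be done by turning two eigenvectors with different eigenvalues through $45^\circ$.

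Let $a_1,a_2,a_3$ be the standard basis. For $\nu\ne0$, put
$$R(t)=\exp(\nu ta_3^\times)R_0,\qquad e(t)=\exp(\nu ta_3^\times)a_1 .$$
Then $H=\kappa(I-ee^{\mathsf T})$ has mean $\kappa\operatorname{diag}(\frac12,\frac12,1)$ over a period. So $K$ is admissible and persistently exciting.

With $Q=\exp(\xi^\times)$, the linearization of (3) is
$$m\ddot\xi+RDR^{\mathsf T}\dot\xi+H\xi=0 .$$
It has a nonzero solution $\xi=e^{\sigma t}\exp(\nu ta_3^\times)(\zeta,0)$, with $\zeta\in\mathbb R^2$, whenever the real number $\sigma$ is a root of
$$\chi(\sigma)=\det\big[m(\sigma I+\nu J)^2+D'(\sigma I+\nu J)+\kappa\operatorname{diag}(0,1)\big],\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.$$
Expansion gives
$$\chi(0)=\kappa d_{12}\,\nu+(\det D'-m\kappa)\,\nu^2+m^2\nu^4 .$$
In both cases of the proposition, this is negative for small $\nu$ of suitable sign. Since $\chi(\sigma)\to+\infty$ as $\sigma\to+\infty$, there is a positive root. Hence the derivative of the period map of (3) at $(I,0)$ has an eigenvalue greater than one.

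The center-stable manifold theorem [16, Theorem III.7] states the following for a fixed point of a smooth diffeomorphism. All forward orbits that remain sufficiently close to the point lie in an embedded $C^1$ disc. The dimension of this disc is the number of eigenvalues of modulus at most one.

Here that dimension is at most five, so $(I,0)$ is unstable. Every convergent initial state lies in one of countably many preimages of the disc, and these have measure zero. □

**Theorem 4.1.** *Fix $m,\kappa>0$ and a symmetric positive definite $D$. The following statements about the estimator (2) are equivalent.*

*(i) $D=dI$ with $d^2\ge m\kappa$.*

*(ii) For every motion and every admissible, persistently exciting $K$, the state $(I,0)$ is locally exponentially stable, with an open dense domain of attraction of full measure.*

*(iii) For every motion and every admissible, persistently exciting $K$, a set of initial states of positive measure converges to $(I,0)$.*

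*Proof:* Theorem 3.1 shows that (i) implies (ii), and (ii) plainly implies (iii). Proposition 4.1 shows that (iii) implies (i). □

*Remark.* An eigenvalue outside the unit circle survives perturbations of $K$ that are small in $L^1$ over a period. The counterexample can therefore be made periodic and piecewise constant, with three fixed, distinct, positive eigenvalues of $K$. The eigenvalue hypothesis of [1] does not prevent the instability.

### 4.2 The Condition on the Excitation

Persistent excitation cannot be weakened if convergence is to be uniform in the initial time.

**Proposition 4.2.** *For any gains and any admissible $K$, uniform asymptotic stability of $(I,0)$ implies (1).*

*Proof:* Uniform attraction provides $\theta_1\in(0,\pi)$ and $T>0$ with the following property. Every solution with $\theta(t_0)=\theta_1$ and $\omega(t_0)=0$ has $\theta(t_0+T)\le\theta_1/2$.

If (1) fails for this $T$, there are times $t_0$ and unit vectors $n$ for which $\int_{t_0}^{t_0+T}n^{\mathsf T}Hn$ is arbitrarily small. Put $Q_1=\exp(\theta_1n^\times)$. By (5),
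$$|S_K(Q_1)|\le2\sqrt{\kappa\,n^{\mathsf T}Hn}.$$
Thus the constant state $(Q_1,0)$ solves (3) on that interval up to an arbitrarily small $L^1$ error. By Gronwall's inequality, the solution starting there stays arbitrarily close to it. This is a contradiction. □

If uniformity is not required, there is an exact criterion for all gains in the interior of the stable range.

**Theorem 4.2.** *Let $D=dI$ with $d^2>m\kappa$, and let $K$ be admissible. The error converges to $(I,0)$ from almost every initial state if and only if every solution of $d\,\dot\zeta=-H(t)\zeta$ tends to zero.*

The linear equation here is the error equation of the first-order filter in Rodrigues coordinates. Thus, in this range of gains, the two estimators converge for exactly the same measurement histories.

*Proof:* In the time scale of Lemma 2.1, the linear equation is $\dot\zeta=-B\zeta$. Strict inequality in the gains gives $q^{\mathsf T}(A-A^2)q\ge c\rho$ for some $c>0$. Put $z=x+\dot x$, so that $\dot z=-Bx+\lambda x$.

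Suppose first that every $\zeta$ tends to zero. By Lemmas 3.3 and 3.4, it suffices to treat a solution with $\liminf|y|>0$. The function $F_y$ is bounded and $\delta^-$ is integrable, so (8) gives $\delta\in L^1$. Integration of (6) then gives $\rho\in L^1$. Hence $k$, $|v|^2$ and $\lambda$ are integrable. Since $\dot v$ is bounded, $v\to0$.

Choose $\zeta$ with $\zeta(t_1)=z(t_1)$. The bounded function $h=z-\zeta$ satisfies $\dot h=-Bh+B\dot x+\lambda x$, so
$$\frac d{dt}|h|^2\le\tfrac12|v|^2+C|\lambda| .$$
Therefore $\limsup|z|^2\le C\int_{t_1}^\infty(|v|^2+|\lambda|)$. Letting $t_1\to\infty$ shows that $z\to0$, and hence $x\to0$.

Conversely, suppose that some $\zeta$ does not tend to zero. Normalize it so that $|\zeta|\downarrow1$, and note that $\int_0^\infty\zeta^{\mathsf T}B\zeta<\infty$. For small $r>0$ and large $t_1$, consider the nonempty open set of states at time $t_1$ with
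$$|x|+|v|<2r,\qquad\zeta\cdot z>r .$$
Choose $k(t_1)$ as in (17). Then $\delta\ge0$ from that time on, $k(t_1)=O(r^2)$, and $F_y\ge1-Cr^2$.

The vector $(1-2k)q+2v$ has squared length $1-4\delta\le1$, so $F_y\le|y|\le1$. Thus $|x|\le Cr$ for all later times, and (8) gives $\int_{t_1}^\infty\delta\le Cr^2$. Integrate (6) up to a sequence of times along which $\delta\to0$, and use $|v|^2\le k$. This gives
$$\int_{t_1}^\infty(\rho+|v|^2)\le Cr^2 .$$

Finally, $\frac d{dt}(\zeta\cdot z)=-\zeta^{\mathsf T}B(2x+\dot x)+\lambda\,\zeta\cdot x$. By the Cauchy–Schwarz inequality, the total variation of $\zeta\cdot z$ after $t_1$ is at most
$$Cr\Big(\int_{t_1}^\infty\zeta^{\mathsf T}B\zeta\Big)^{1/2}+Cr^3 .$$
This is less than $r/2$ for small $r$ and large $t_1$. Hence no solution in this open set converges. □

## 5 ROBUSTNESS AND POSE ESTIMATION

### 5.1 Bounded Measurement Noise

The user can always initialize the estimator with $\omega(0)=0$. The noise it then tolerates is of the same order as the distance of the initial error from a half-turn.

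**Theorem 5.1.** *Let $D=dI$ with $d^2\ge m\kappa$, and let $K$ be admissible and persistently exciting. Suppose $\omega(0)=0$ and $\theta(0)=\theta_0<\pi$. There are positive constants $c,C,\alpha,\gamma$, depending only on $m,d,T,\mu$, such that $\epsilon\le c(\pi-\theta_0)$ implies*
$$\theta(t)+|\omega(t)|\le\frac{C\theta_0}{(\pi-\theta_0)^\alpha}\,e^{-\gamma t}+C\epsilon\qquad(t\ge0).$$
*Conversely, there is a noise signal with $\epsilon\le\kappa(\pi-\theta_0)$ for which $\theta(t)\ge\theta_0$ for all $t\ge0$.*

*Proof:* Take $k(0)=0$. Then $\delta(0)=s(0)=0$ and $|y(0)|\ge(\pi-\theta_0)/\pi$. The estimate follows from Proposition 3.1.

For the converse, write $Q(0)=\exp(\theta_0n^\times)$ with $|n|=1$, and put $Z=\exp((\pi-\theta_0)n^\times)$. Choose $w=0$ and $U^m=(ZR)^{\mathsf T}E$. Since $\|K\|\le\kappa$,
$$\|N\|=\|K(Z-I)R\|\le\kappa(\pi-\theta_0).$$
These are exact measurements of the motion $ZR$. The error $ZQ$ relative to that motion starts at rest at a half-turn. By (7), it remains a half-turn. The triangle inequality for principal angles gives $\pi\le(\pi-\theta_0)+\theta(t)$. □

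*Remark.* A general shaping function in [1] multiplies $K$ and $N$ by $\Phi'$, evaluated at Wahba's cost. Along any one solution, this is a measurable change of weights. Hence Theorem 3.1(c) and the estimate in Theorem 5.1 remain valid if $0<\phi_1\le\Phi'\le\phi_2$ and $d^2\ge m\kappa\phi_2$. The constants then depend on $\phi_1$ and $\phi_2$ as well.

### 5.2 Pose Estimation with Switching Beacons

Assume exact measurements. Let $b$ be the position of the body and $\hat b$ its estimate. Let $\bar p(t)$ and $\bar a(t)$ be the centroid of the visible beacons in the inertial and body frames. Put
$$r=\bar p-\hat R\bar a-\hat b,\qquad\tilde b=b-Q\hat b,$$
so that $Qr=\tilde b+(Q-I)\bar p$.

Take the pose estimator of [1, Theorem 8.1] with inertia $\operatorname{diag}(mI,m_pI)$, dissipation $\operatorname{diag}(dI,d_pI)$, and translational weight $c(t)$. Its errors obey
$$\begin{aligned}\dot Q&=Q\psi^\times, & m\dot\psi&=-S_K(Q)-d\psi-c\,\bar p\times r,\\ \dot{\tilde b}&=Q\upsilon, & m_p\dot\upsilon&=m_p\upsilon\times\psi-c\,r-d_p\upsilon.\end{aligned} \tag{18}$$
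When no beacon is visible, set $c=0$.

**Theorem 5.2.** *Omit the term $c\,\bar p\times r$ from the estimator, and hence from (18). Let $K$ be admissible and persistently exciting, let $\bar p$ be bounded, and suppose that*
$$d^2\ge m\kappa,\qquad0\le c(t)\le d_p^2/m_p,\qquad\int_t^{t+T}c\ge\mu\quad(t\ge0).$$
*Then the zero error state is locally exponentially stable. The errors converge to it exponentially from an open dense subset of $\mathrm{SE}(3)\times\mathbb R^6$ of full measure.*

*Proof:* The rotational equations are (3) with $D=dI$, so Theorem 3.1 applies to them. Since $\ddot{\tilde b}=Q(\psi\times\upsilon+\dot\upsilon)$, the translational equations become
$$m_p\ddot{\tilde b}+d_p\dot{\tilde b}+c\,\tilde b=-c\,(Q-I)\bar p .$$
After rescaling time, Lemma 3.1 shows that the unforced equation is uniformly exponentially stable. The forcing is $O(\theta)$. Variation of constants completes the proof. □

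*Remark.* If $\bar p\equiv0$, the omitted term is zero, and Theorem 5.2 concerns the estimator of [1] itself. Six beacons placed in opposite pairs along the eigenvectors of $K$, at three different distances from the origin, have centroid zero. With the weights of [1, Lemma 8.2], they produce any prescribed positive eigenvalues of $K$. Periodic switching among finitely many such sets realizes the piecewise constant counterexample of Section 4.1 whenever $d^2<m\kappa$. Thus [1, Theorem 8.2], which allows switching beacons and arbitrary positive gains, does not hold in that generality.

## 6 CONCLUSION AND IDEAS FOR FUTURE WORK

The variational attitude estimator is almost globally stable for all admissible, persistently exciting references exactly when $D=dI$ and $d^2\ge m\kappa$. Under that condition it converges exponentially and tolerates bounded noise.

Gyro bias cannot be included under the same hypotheses, by this or any other estimator. In Proposition 4.1, both $u=R^{\mathsf T}e$ and $\Omega$ are constant. All the motions $R(t)\exp(\phi u^\times)$, with $\phi$ constant, give the same vector measurement and have constant angular velocities. An unknown constant bias makes them indistinguishable.

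The following questions are not settled here.

- **A fixed noise signal.** Theorem 5.1 is of optimal order for noise chosen against the initial state. For one fixed small noise signal, almost every initial state may still be attracted to a small neighborhood of $(I,0)$. This would be a time-varying counterpart of [17].
- **General shaping functions.** Lemma 3.4 compares two solutions and is proved only for $\Phi(x)=x$.
- **Coupled and discrete estimators.** The exact gain conditions remain to be found for (18) with the coupling term and a moving centroid, and for the variational integrators of [1].
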